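\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{bm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\ve}{\bm{\epsilon}}
\newcommand{\vsig}{\bm{\sigma}}
\newcommand{\jj}{\hat\jmath}

\title{String breaking and the decays of $\Upsilon(5S)$\\ into $BB$ and $BB\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Open-bottom decays of $\Upsilon(5S)$ are expressed through the static potential, the string-breaking gap and the $B^*B\pi$ coupling, all taken from lattice QCD. No parameter is fitted. The six two-body widths are obtained in closed form, and their sum is at most about 32 MeV. A selection rule separates the odd partial waves of the pion from the $Z_b$ resonances and makes them calculable. At leading order they give 125, 268 and 210 keV for $B\bar B\pi$, $B\bar B^*\pi$ and $B^*\bar B^*\pi$, with an estimated uncertainty of a factor of two. The first number is the full width and the other two are lower bounds. These widths are insensitive to the nodes of the wave function. Relative to the nonstrange two-body width, their sum is at least 16 times the result of chiral theory with a pointlike vertex.
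\end{abstract}

\section{Introduction}

The Belle data on open-bottom decays of $\Upsilon(5S)\equiv\Upsilon(10860)$ \cite{Belle,PDG} leave three matters for theory: 1) the two-body rates do not follow spin counting and phase space; 2) the $B\bar B^*\pi$ and $B^*\bar B^*\pi$ widths are of order 1 MeV and are dominated by $Z_b(10610)$ and $Z_b(10650)$, but the size of the nonresonant part is unknown; 3) the $B\bar B\pi$ mode has not been seen.

Simonov and Veselov \cite{SV} treated the two- and three-body decays in a pair-creation model with two phenomenological vertex masses. They found $23$--$30$ keV for $B\bar B^*\pi$ and $5$--$6.6$ keV for $B^*\bar B^*\pi$, far below the later measurements. Pion emission from a virtual $B^{(*)}$ meson had been computed earlier by Lellouch, Randall and Sather \cite{LRS}. They used a pointlike $\Upsilon B\bar B$ vertex and warned that its unknown form factor limits the result to an order of magnitude at best. Mehen and Powell \cite{MP} added the $Z_b$ poles, with couplings fixed by the three-body data, and found $\Gamma(B\bar B\pi)=0.03$ MeV, again with a pointlike vertex. A second-order $^3P_0$ model \cite{Weng} reaches the observed order of magnitude with a phenomenological pair-creation strength and a constant energy denominator. Production of the $Z_b$ states has been attributed to virtual $B_0^*$ and $B_1'$ mesons \cite{WCG}.

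The two-body vertex can now be taken from lattice studies of string breaking \cite{lat}. This connection was made in \cite{DH} and developed numerically in \cite{BO,Bram}, and pion exchange has recently been included \cite{Zhang}. The resulting two-body width of $\Upsilon(5S)$ is hard to use as a test, because it depends strongly on the position of a node.

Here the lattice vertex is combined with the pion-emission mechanism of \cite{LRS}, which supplies the form factor missing there. We show that the odd partial waves of the pion are then fixed at leading order, and that no node can suppress them. To our knowledge this is the first calculation of an absolute three-body width of $\Upsilon(5S)$ from lattice input. The even waves contain the $Z_b$ poles and require a further coupling. They are not predicted here.

Section 2 gives the overlap integral and the two-body widths. Section 3 contains the selection rule and the three-body widths. Section 4 compares the results with data and earlier work and discusses their accuracy.

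\section{The $BB$ channels of $\Upsilon(5S)$}

Let $\alpha=1,\dots,6$ label $B\bar B$, $B\bar B^*$, $B^*\bar B^*$, $B_s\bar B_s$, $B_s\bar B_s^*$, $B_s^*\bar B_s^*$, summed over charges and charge conjugates. We treat $\Upsilon(5S)$ as a $^3S_1$ state of mass $M=10.885$ GeV \cite{PDG} and polarization $\ve$. Its wave function is $u(r)/(\sqrt{4\pi}\,r)$, with $\int u^2dr=1$. The energy release in channel $\alpha$ is $Q_\alpha$. The spin-averaged $B$ mass is $2\mu=5.313$ GeV, and $\mu$ is used as the reduced mass in all channels.

In \cite{lat} the static spectrum is described by a string state of energy
\be
V(r)={\rm const}+\sigma r-\frac{\kappa}{r},\qquad \sigma=0.198~{\rm GeV}^2,\quad \kappa=0.434 .
\label{V}
\ee
This state crosses the nonstrange threshold at $r_c=1.211$ fm. Its mixing with the isoscalar nonstrange pair and with the strange pair is
\be
G=\sqrt2\times35.0~{\rm MeV},\qquad G_s=18.3~{\rm MeV}.
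\label{G}
\ee
As in \cite{Bram}, we identify the static threshold with the spin-averaged one, so that $M-V(r_c)=0.258$ GeV. The classical turning point is then $r_t=7.38$ GeV$^{-1}=1.46$ fm. We work to lowest order in the mixing and with free final mesons. Only distances between 1.15 and 1.46 fm will matter. There we take the mixing to be constant, as in \cite{lat}, and elsewhere we assume only that it is smooth.

String breaking conserves the heavy-quark spin. It creates the light spins in the triplet state with zero projection on $\vn=\vr/r$. Let $P$ and $V_i$ be the pseudoscalar and vector states of one meson, with phases such that the light-spin Pauli matrices act as
\be
\sigma_iP=V_i,\qquad \sigma_iV_j=\delta_{ij}P+i\epsilon_{ijl}V_l .
\label{alg}
\ee
The normalized spin state of the pair is then
\be
|\ve,\vn\rangle=\tfrac12\left[(\vn\cdot\ve)\,PP+i\,\vs\cdot\mathbf U-t_{ij}(\vn)\,V_iV_j\right],
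\label{spin}
\ee
where
$$
\vs=\vn\times\ve,\qquad U_i=V_iP+PV_i,\qquad
t_{ij}(\vn)=n_i\epsilon_j+n_j\epsilon_i-\delta_{ij}\,\vn\cdot\ve .
$$
After averaging over $\vn$, the three terms have the familiar weights $Z_\alpha^2/12$, with $Z_\alpha^2=1,4,7$.

All widths below depend on a single overlap integral,
\be
I(p,k)=\int_0^\infty dr\,G\,u(r)\,F(kr/2)\,\jj(pr),
\label{I}
\ee
$$
\jj(x)=\frac{\sin x}{x}-\cos x,\qquad F(x)=\frac{3j_1(x)}{x}.
$$
Here $p$ is the relative momentum of the mesons and $k$ is the pion momentum, so $k=0$ and $F=1$ in two-body decays. The amplitude for momentum $\vp$ is $-i\sqrt{4\pi}\,p^{-1}I(p,0)\,|\ve,\hat\vp\rangle$, and the golden rule gives
\be
\Gamma_\alpha=\frac{Z_\alpha^2}{3v_\alpha}\,I^2(p_\alpha,0),\qquad
p_\alpha=\mu v_\alpha=\sqrt{2\mu Q_\alpha},
\label{G2}
\ee
with $G\to G_s$ for $\alpha=4,5,6$.

We evaluate (\ref{I}) by the semiclassical method used for molecular predissociation \cite{LL}. Define $r_p$ by $V(r_p)+p^2/2\mu=M$ and write
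$$
u(r)=\int\frac{dp}{2\pi}\,N(p)\,e^{i\varphi(p)-ipr}.
$$
In the Schr\"odinger equation $r$ becomes $-i\,d/dp$. The first two WKB orders give $\varphi'=r_p$ and $N^2V'(r_p)={\rm const}$. These relations are exact for a linear potential, and they are regular at the turning point. On the classical orbit $|dp|=V'dt$, so the normalization $\int N^2dp/2\pi=1$ yields
\be
N^2=\frac{2\pi}{\tau V'(r_p)},\qquad
\varphi(p)=\int_0^p r_{q}\,dq\simeq\frac p3\,(2r_t+r_p),
\label{N}
\ee
where $\tau$ is the period of the radial motion. With $a=\kappa/\sigma r_t$ and $m=r_t/(r_t+a)$, it is given by complete elliptic integrals,
\be
\tau=4\sqrt{\frac{\mu(r_t+a)}{2\sigma}}\,\big[E(m)-(1-m)K(m)\big]=26.8~{\rm GeV}^{-1}.
\ee
The same orbit has $\int_0^{r_t}p\,dr=5.0\,\pi$, which is the value required for the fifth $S$ level of a potential with a Coulomb core.

For a slowly varying function $h$ one has
$$
\int u\,h\,e^{ipr}dr=h(-i\,d/dp)\,Ne^{i\varphi}\simeq h(r_p)\,Ne^{i\varphi}.
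$$
The end point $r=0$ gives no boundary terms on integration by parts, since both $u$ and the inverse square of the local momentum vanish there. We apply this to the two terms of $\jj$ and replace $1/pr_p$ by $1/\varphi$. The result is
\be
I(p,k)=G\sqrt{\frac{2\pi}{\tau V'(r_p)}}\;F(kr_p/2)\;\jj\big(\varphi(p)\big).
\label{main}
\ee
The omitted terms are of order $p/(2\mu V'r_p^2)$ relative to the envelope. This parameter is below $0.04$ for all momenta used here.

Since $\jj^2(x)\le1+x^{-2}$, Eqs.~(\ref{G2}) and (\ref{main}) give
\be
\Gamma_\alpha=\frac{2\pi Z_\alpha^2G^2}{3\tau V'v_\alpha}\,\jj^2(\varphi_\alpha)
\le\Gamma^{\max}_\alpha\equiv\frac{2\pi Z_\alpha^2G^2}{3\tau V'v_\alpha}\left(1+\frac1{\varphi_\alpha^{2}}\right),
\label{two}
\ee
where $V'$ and $\varphi_\alpha$ are taken at $p=p_\alpha$. The values are listed in Table 1.

\medskip
\noindent{\bf Table 1.} Two-body widths and their upper bounds.
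\begin{center}\small
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
 &$B\bar B$&$B\bar B^*$&$B^*\bar B^*$&$B_s\bar B_s$&$B_s\bar B_s^*$&$B_s^*\bar B_s^*$\\ \hline
$Q_\alpha$, GeV&0.326&0.281&0.236&0.151&0.103&0.054\\
$p_\alpha$, GeV&1.316&1.222&1.120&0.896&0.740&0.536\\
$r_p$, GeV$^{-1}$&5.81&6.03&6.24&6.65&6.88&7.12\\
$\varphi_\alpha$&9.03&8.47&7.84&6.39&5.34&3.91\\ \hline
$\Gamma_\alpha$, MeV&1.7&3.6&0.2&0.36&1.0&1.3\\
$\Gamma_\alpha^{\max}$, MeV&1.86&8.06&15.5&0.38&1.88&4.69\\ \hline
\end{tabular}
\end{center}

A shift of $r_t$ by 0.1 fm changes $\varphi_3$ by almost 0.6. The individual $\Gamma_\alpha$ are therefore not reliable, while the bounds are stable. The bounds add up to 25.4 MeV for the nonstrange channels and to about 32 MeV for all six.

\section{The $BB\pi$ channels of $\Upsilon(5S)$}

Let the pion have momentum $\vk$ and energy $\omega$. The parts of the amplitude that are even and odd in $\vk$ do not interfere after integration over $\hat\vk$. Hence, for $\alpha=1,2,3$,
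\be
\Gamma(\alpha\pi)=\Gamma^{\rm odd}_\alpha+\Gamma^{\rm even}_\alpha\ge\Gamma^{\rm odd}_\alpha .
\label{split}
\ee
In $B\bar B\pi^0$, charge conjugation requires an odd orbital momentum of the pair. Parity then requires an odd orbital momentum of the pion. By isospin the same holds for charged pions, so $\Gamma_1^{\rm even}=0$.

For static quarks there is a stronger selection rule. The string state is even under the $CP$ transformation of the light fields and under reflection in a plane containing $\vn$. A $\pi^0$ with orbital momentum $\ell$ about the midpoint has $CP=(-1)^{\ell+1}$. The light-spin triplet of the final pair has $CP=+1$, and the singlet has $CP=-1$. Odd $\ell$ therefore accompanies the triplet, and even $\ell$ the singlet. The triplet with zero projection on $\vn$ is excluded, because it is even under the reflection while a pion with zero projection is odd. The static amplitude thus has the form
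\be
A_0\,|\ve,\text{singlet}\rangle+A_1\,|\ve,\vk\times\vn\rangle ,
\label{rule}
\ee
where $A_0$ and $A_1$ are even in $\vk\cdot\vn$.

The two known sources of large three-body amplitudes belong to the even waves. The $Z_b$ states have positive parity, so they are accompanied by even $\ell$. The broad mesons $B_0^*$ and $B_1'$ have light spin $1/2$ and parity opposite to that of $B^{(*)}$. For a pair containing one of them the reflection-even state is therefore the singlet, and only this state mixes with the string. Emission of an $S$-wave pion does not change the light spin, so such pairs contribute to $A_0$ alone.

The leading term of $A_1$ comes from string breaking followed by pion emission from a ground-state meson. It has a pole $1/\omega$. By the usual chiral power counting, the other contributions are of relative order $\omega/\Lambda$, where $\Lambda$ is a hadronic scale. The variation of $G$ with $r$ is of this order too, because energy conservation gives $r-r_c\simeq\omega/V'$. The leading term thus requires the mixing only at the level crossing, where the lattice determines it as an energy gap.

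We now compute this term, keeping $\Delta=M_{B^*}-M_B=0.045$ GeV. The pion couples to each meson through $\pm(g/2f)\,\tau^a\vsig\cdot\nabla\pi^a$, with opposite signs for meson and antimeson \cite{HH}. We use $f=92.2$ MeV, $m_\pi=138$ MeV and the lattice value $g=0.492(29)$ \cite{gpi}. On the isoscalar pair $\tau_2^a=-\tau_1^a$. Up to a phase, the emission operator for each of the three pion charges is therefore
\be
\frac g{2f}\left[(\vsig_1+\vsig_2)\cdot\vk\,\cos\frac{\vk\cdot\vr}2
-i(\vsig_1-\vsig_2)\cdot\vk\,\sin\frac{\vk\cdot\vr}2\right].
\label{op}
\ee
The first term gives the odd waves. We drop the recoil terms $\vp\cdot\vk/2\mu$ and $k^2/8\mu$, which are of higher order in the inverse heavy mass. Then $\omega=Q_\alpha-p^2/2\mu$. The propagator $D^{-1}$ of the intermediate pair equals
$$
d_-=\frac1{\omega-\Delta},\qquad d_0=\frac1\omega,\qquad d_+=\frac1{\omega+\Delta}
$$
when the emission lowers, preserves or raises the number of vector mesons, respectively. Equations (\ref{alg}) and (\ref{spin}) give
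\begin{align}
(\vsig_1+\vsig_2)\cdot\vk\;D^{-1}|\ve,\vn\rangle={}&i\,d_-(\vk\cdot\vs)\,PP+\tfrac12\,\mathbf X\cdot\mathbf U+\tfrac i2\,Y_{ij}V_iV_j,
\label{amp}
\end{align}
with
\begin{align*}
\mathbf X&=(d_++d_-)(\vn\cdot\ve)\,\vk-(d_0+d_-)(\vk\cdot\ve)\,\vn+(d_0-d_-)(\vk\cdot\vn)\,\ve,\\
Y_{ij}&=-2d_0\,t_{ij}(\vk\times\vn)+(d_+-d_0)(k_is_j+k_js_i).
\end{align*}
For $\Delta=0$ this is $(2i/\omega)|\ve,\vk\times\vn\rangle$, in agreement with (\ref{rule}). Averaged over $\ve$ and $\vn$, the squares of the three terms in (\ref{amp}) are $\frac29k^2W_\alpha$, where
\be
W_1=d_-^2,\quad
W_2=\tfrac74d_-^2+\tfrac12d_+d_-+d_0^2+\tfrac34d_+^2,\quad
W_3=5d_0^2+2d_+^2 .
\label{W}
\ee
These spin sums coincide with those of \cite{LRS}.

With $x=kr/2$, the $\ell=1$ part of $\vk\cos(\vk\cdot\vr/2)$ is
$$
F(x)\,\vk-3j_2(x)(\vk\cdot\vn)\,\vn .
$$
For $\vk\parallel\vn$ the amplitude (\ref{amp}) vanishes in the $B\bar B$ channel and is of relative order $\Delta/\omega$ in the other two. The second term is therefore absent for $B\bar B\pi$. In the other channels it interferes only with the part of (\ref{amp}) symmetric in $\vk$ and $\vn$, and changes the width by a fraction of order $j_2\Delta^2/\omega^2$. The waves with $\ell\ge3$ add incoherently. Since $x\le1.1$, both effects are about 1\% or less, and we omit them.

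The Fourier transform in $\vr$ now replaces $\vn$ by $-i\sqrt{4\pi}\,\hat\vp\,I(p,k)/p$. The width is a product of five factors: 3 for the pion charges, $g^2/4f^2$, the spin sum $\frac29k^2W_\alpha$, the pion phase space $k/2\pi$, and the pair phase space $(2/\pi)I^2dp$. Thus
\be
\Gamma_\alpha^{\rm odd}=\frac{g^2}{6\pi^2f^2}\int_0^{P_\alpha}dp\;k^3W_\alpha\,I^2(p,k),\qquad
P_\alpha^2=2\mu(Q_\alpha-m_\pi).
\label{G3}
\ee
As a check, take a pointlike vertex, $I\propto p^2$. The ratio of (\ref{G3}) to (\ref{G2}), restricted to charged pions and neutral pairs respectively, then reproduces Eq.~(5.17) of \cite{LRS}, including its normalization.

Inserting (\ref{main}), we obtain the main result,
\be
\Gamma_\alpha^{\rm odd}=\frac{g^2G^2}{3\pi f^2\tau}\int_0^{P_\alpha}dp\;\rho_\alpha(p)\,\jj^2\big(\varphi(p)\big),\qquad
\rho_\alpha=\frac{k^3W_\alpha F^2(kr_p/2)}{V'(r_p)}.
\label{res}
\ee
The prefactor is $0.277$ MeV.

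Unlike (\ref{two}), this width cannot be removed by a node. To show this we use the identity
\be
\jj^2(x)=\frac12-\chi'(x),\qquad \chi(x)=\frac{\sin^2x}{x}-\frac{\sin2x}{4}.
\ee
For $x\ge0$ one has $-\frac14\le\chi\le0.65$. The lower bound is immediate. For $x\ge2.5$ the upper bound follows from $\chi\le1/x+1/4$. For $x<2.5$ the function $\jj$ is positive and increasing, so $\chi$ has a single maximum, $\chi(1.69)=0.642$.

The ratio $\rho_\alpha/r_p$ decreases from $\rho_\alpha(0)/r_t$ to zero (see Table 2). Using $d\varphi=r_p\,dp$ and $\chi(0)=0$, we integrate by parts:
$$
\int\rho_\alpha\left(\jj^2-\tfrac12\right)dp=\int\chi\;d\!\left(\frac{\rho_\alpha}{r_p}\right).
$$
It follows that, wherever the nodes lie,
\be
-0.65\,\frac{\rho_\alpha(0)}{r_t}\;\le\;\int\rho_\alpha\,\jj^2\,dp-\frac12\int\rho_\alpha\,dp\;\le\;0.25\,\frac{\rho_\alpha(0)}{r_t}.
\label{nodes}
\ee

To evaluate the integrals, put $p=P_\alpha\sin\theta$, with $P_\alpha=0.999$, $0.872$ and $0.722$ GeV. The integrands are then smooth periodic functions of $\theta$, for which the trapezoidal rule converges rapidly. A step of $15^\circ$ is enough, and the sums can be done by hand from Table 2.

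\medskip
\noindent{\bf Table 2.} The integrand of Eq.~(\ref{res}). The $\rho_\alpha$ are in GeV$^{-1}$ and vanish at $90^\circ$.
\begin{center}\small
\begin{tabular}{|l|l|c|c|c|c|c|c|}\hline
&$\theta$&$0$&$15^\circ$&$30^\circ$&$45^\circ$&$60^\circ$&$75^\circ$\\ \hline
$B\bar B\pi$&$\rho_1$&1.244&1.210&1.083&0.824&0.444&0.094\\
&$\jj^2$&0&0.678&0.548&0.320&1.021&0.584\\ \hline
$B\bar B^*\pi$&$\rho_2$&3.480&3.321&2.820&1.976&0.952&0.177\\
&$\jj^2$&0&0.476&0.967&0.000&0.644&1.020\\ \hline
$B^*\bar B^*\pi$&$\rho_3$&3.546&3.316&2.652&1.683&0.707&0.113\\
&$\jj^2$&0&0.270&1.123&0.472&0.002&0.261\\ \hline
\end{tabular}
\end{center}

One finds $\int\rho_\alpha dp=0.931,\ 2.124,\ 1.671$ and $\int\rho_\alpha\jj^2dp=0.453,\ 0.968,\ 0.758$. Together with (\ref{split}) this gives, at leading order,
\be
\Gamma(B\bar B\pi)=125~{\rm keV},
\label{num1}
\ee
\be
\Gamma(B\bar B^*\pi)\ge268~{\rm keV},\qquad \Gamma(B^*\bar B^*\pi)\ge210~{\rm keV}.
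\label{num2}
\ee

\section{Results and discussion}

We first return to point 1) of the Introduction. The phases $\varphi_\alpha$ of neighbouring channels differ by $0.6$--$1.4$, so large departures from spin counting are expected. This is the nodal mechanism of \cite{LeY} in closed form, and a nodal suppression is also found numerically in \cite{Bram}. Our central phases do not reproduce the observed dominance of $B^*\bar B^*$, and we claim only the bounds in Table 1. Their sum, 32 MeV, is compatible with $\Gamma_{tot}=37\pm4$ MeV \cite{PDG}. Five of the six widths in \cite{SV} exceed these bounds by factors of 4 to 7.

The three-body results are collected in Table 3. There $R_\alpha$ is the ratio of $\Gamma^{\rm odd}_\alpha$ to $\Gamma_1+\Gamma_2+\Gamma_3$. Both $G$ and $\tau$ cancel in it, and (\ref{two}) gives it a lower bound. The pointlike values follow from (\ref{G2}) and (\ref{G3}) with $I\propto p^2$ and the same $g$ and masses.

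The last row uses the visible cross sections for charged pions at $10.866$ GeV, namely $<2.1$, $11.2\pm1.6$ and $5.6\pm1.0$ pb \cite{Belle}. We multiply them by $3/2$ for isospin and by $\Gamma_{tot}/\sigma_{b\bar b}$, with $\sigma_{b\bar b}=340$ pb \cite{Esen}. This customary conversion assigns the whole cross section to the resonance and is only approximate.

\medskip
\noindent{\bf Table 3.} Three-body widths (keV) and ratios (\%).
\begin{center}\small
\begin{tabular}{|l|c|c|c|}\hline
&$B\bar B\pi$&$B\bar B^*\pi$&$B^*\bar B^*\pi$\\ \hline
$\Gamma^{\rm odd}_\alpha$, Eq.~(\ref{res})&125&268&210\\
Range for any node positions, Eq.~(\ref{nodes})&98--141&209--327&144--265\\ \hline
$R_\alpha$, this work&$\ge0.49$&$\ge1.05$&$\ge0.82$\\
$R_\alpha$, pointlike vertex&0.058&0.067&0.021\\ \hline
Full width, Ref.~\cite{SV}&--&23--30&5--6.6\\
Full width, experiment&$<340$&$\approx1800$&$\approx900$\\ \hline
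\end{tabular}
\end{center}

The ratios $R_\alpha$ add up to at least $2.37\%$, against $0.145\%$ for a pointlike vertex. The reason is seen in (\ref{main}). The pair is created at a separation of about 1.4 fm, so the $P$-wave barrier acts only for $p$ below about $0.3$ GeV. A pointlike vertex instead continues the law $I\propto p^2$ down from $p\approx1.2$ GeV, and so suppresses the region where the pion has most phase space.

On point 2), the odd waves alone exceed the full widths of \cite{SV} by factors of about 10 and 30. They make up roughly 15\% and 23\% of the observed rates. They add incoherently to the $Z_b$ signals close to threshold, and should be included in fits of the line shapes.

On point 3), Eq.~(\ref{num1}) corresponds to a branching fraction of $0.34\%$, or about $0.8$ pb for charged pions. This is within a factor of three of the present limit. The angular distribution is $|\ve\cdot(\vk\times\vp)|^2$, and the $B\bar B$ mass spectrum is proportional to $\rho_1\jj^2(\varphi)/p$. Without rescattering it peaks about 20 MeV above threshold and vanishes about 70 MeV above it. We therefore expect an isovector $J^P=1^-$ bump near $10.58$ GeV that is not a resonance.

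The accuracy of these results can only be estimated. The errors of the lattice inputs amount to about 13\%, mostly from $g$. Higher orders in the mixing are governed by $2\pi G^2/(V'v)\approx0.17$. Three effects may be larger.

\begin{itemize}
\item The corrections of order $\omega/\Lambda$ are not known, and $\omega\approx0.25$ GeV. As an illustration, a mixing that falls as $\exp[-(r-r_c)/0.5\,{\rm fm}]$ would multiply the three-body widths by about $0.45$.
\item Short-range rescattering multiplies the incoming wave in $\jj$ by an $S$-matrix element. In a single channel the mean of $\jj^2$ becomes $(1+|S|^2)/4$. It is unchanged by elastic scattering and halved by complete absorption. The range (\ref{nodes}) and the position of the zero apply to free mesons only.
\item A $^3D_1$ admixture with angle $\vartheta$ and the same outer radial function replaces $\ve$ by $\ve\cos\vartheta+[3\vn(\vn\cdot\ve)-\ve]\sin\vartheta/\sqrt2$. This multiplies $\Gamma(B\bar B\pi)$ by $(\cos\vartheta-\sin\vartheta/\sqrt2)^2$, which lies between about $0.5$ and $1.4$ for $|\vartheta|\le20^\circ$.
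\end{itemize}

We accordingly assign an uncertainty of about a factor of two to (\ref{num1}), (\ref{num2}) and the bounds on $R_\alpha$. This is well below the difference from the pointlike result.

Finally, $\Gamma(B\bar B\pi)$ is proportional to $G^2$ and is free of both the nodes and the $Z_b$ poles, so it can be used to measure the string-breaking gap. We have used the normalization of $G$ adopted in \cite{lat,Bram}. Ref.~\cite{Zhang} argues for a value twice as large. In (\ref{res}) that would give $0.5$ MeV, somewhat above the Belle limit, although not excluded within our uncertainty. A search several times more sensitive would test both values.

\end{document}
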